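\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tv}[1]{\lVert#1\rVert_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Short proofs of absorption cutoff and stationary singularities\\
for rounded Gaussian random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
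We give a short proof of Avelin's theorem that the rounded Gaussian $\tanh$
chain, at fixed width and subcritical gain, has an absorption cutoff with
Gaussian profile as the mesh vanishes. The elementary inequality
$0\leq\norm{\tanh u}^{-1}-\norm u^{-1}\leq1$ traps the radius between two
explicit expressions in a product of independent multipliers. The profile
then follows from the central limit theorem at a single deterministic time
and the ergodic theorem. We also give short proofs of the other five main
results of that paper, which concern large-width absorption, metastability,
supercritical cutoff, and the power law of the invariant measure near zero.
\end{abstract}

\tableofcontents

\section{Introduction}

A random neural network with small weights drives its input toward zero. If
the output of each layer is rounded to a grid, the signal reaches zero after
finitely many layers. Avelin and Karlsson \cite{AK} saw in simulations that
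this happens abruptly. For Gaussian weights, Avelin \cite{Av} identified the
location, width, and shape of the transition as the mesh vanishes. He also
treated several large-width and stationary regimes.

Our main purpose is to prove the vanishing-mesh theorem of \cite{Av} by a
short argument. The complete proof consists of Sections~\ref{sec:reduction}
and~\ref{sec:inequality} together with Section~\ref{sec:mesh}. The later
sections prove the remaining main results of \cite{Av} under the original
hypotheses. No result of \cite{Av} is used.

\subsection{Model and thresholds}

Fix a gain $A>0$ and a width $N\geq1$. Let $\mathsf W_1,\mathsf W_2,\ldots$
be independent $N\times N$ matrices with independent $\mathcal N(0,A^2/N)$
entries. The map $Q_\varrho$ rounds each coordinate to the nearest point of
$\varrho\Z$, and ties go toward zero. With $\tanh$ acting coordinatewise, the
unrounded and rounded chains started from $x$ are
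\[
  X_0=x,\quad X_{t+1}=\tanh(\mathsf W_{t+1}X_t),
  \qquad
  Y_0=Q_\varrho x,\quad Y_{t+1}=Q_\varrho\tanh(\mathsf W_{t+1}Y_t).
\]
Let $\norm\cdot$ be the Euclidean norm, and put
\[
  Z_t:=\frac{\norm{X_t}^2}N,\qquad
  H_t:=\frac{\norm{Y_t}^2}{N\varrho^2},\qquad
  \tau:=\inf\{t\geq0:Y_t=0\}.
\]
Both $Z$ and $H$ are Markov chains. We write $P$, $P_\varrho$, and $K$ for
the kernels of $X$, $Y$, and $Z$, suppressing the dependence on $A$ and $N$.
An invariant probability is called \emph{nonzero} if it does not charge the
origin.

Let $G$ be a standard normal variable, with distribution function $\Phi$.
The one-step means of $Z$ and $H$ are
\[
  V(q):=\Ee\tanh^2(A\sqrt q\,G),\qquad
  V_\varrho(h):=\Ee\bigl[Q_1(\varrho^{-1}\tanh(\varrho A\sqrt h\,G))^2\bigr].
\]
With $\psi$ the digamma function, the three thresholds are
\begin{gather*}
  A_c(N):=\sqrt{N/2}\;e^{-\psi(N/2)/2},\\
  A_{\mathrm{lat}}^2:=\inf_{\alpha>0}\frac{\alpha^2}{\Ee[Q_1(\alpha G)^2]},
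  \qquad
  A_{\mathrm{ex}}(\varrho)^2:=\inf_{\alpha>0}
  \frac{\alpha^2}{\Ee[Q_1(\varrho^{-1}\tanh(\varrho\alpha G))^2]}.
\end{gather*}

\subsection{Cutoff terminology}

Consider a family of chains indexed by a parameter $r$ that tends to a
limit. Let $d_r(t)$ be the total variation distance to equilibrium at time
$t$, and let $t_r\to\infty$ and $0<a_r=o(t_r)$. The family has \emph{cutoff}
at $t_r$ with \emph{window} $a_r$ if
\[
  \lim_{c\to\infty}\liminf_r d_r(\lfloor t_r-ca_r\rfloor)=1,
  \qquad
  \lim_{c\to\infty}\limsup_r d_r(\lfloor t_r+ca_r\rfloor)=0.
\]
Negative times are replaced by zero. If $d_r(\lfloor t_r+ca_r\rfloor)$
converges for each $c\in\R$, the limit is the \emph{profile}. For the rounded
chain the equilibrium is $\delta_0$. Since $Y$ never leaves $0$,
\begin{equation}\label{eq:tv}
  \tv{P_\varrho^t(Q_\varrho x,\cdot)-\delta_0}=\Pp(Y_t\neq0)=\Pp(\tau>t).
\end{equation}

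\subsection{Main results}

The following statements are due to Avelin \cite[Section~1.3]{Av}.
Theorem~\ref{thm:super} combines his theorem for $Z$ with its corollary
for~$X$.

Fix $N$ and $x_0\in\R^N\setminus\{0\}$. For $0<\varrho<R_0:=\norm{x_0}$, set
\[
  \gamma:=\log\frac{A_c(N)}A,\qquad
  \sigma^2:=\frac14\psi'\Bigl(\frac N2\Bigr),\qquad
  L_\varrho:=\log\frac{R_0}\varrho .
\]

\begin{theorem}[Vanishing-mesh cutoff]\label{thm:mesh}
Let $0<A<A_c(N)$ and $Y_0=Q_\varrho x_0$. For $a\in\R$, put
$t_\varrho(a):=\max\{0,\lfloor L_\varrho/\gamma
+a\sigma\gamma^{-3/2}\sqrt{L_\varrho}\rfloor\}$. Then
\[
  \tv{P_\varrho^{t_\varrho(a)}(Q_\varrho x_0,\cdot)-\delta_0}
  =\Pp(\tau>t_\varrho(a))\longrightarrow\Phi(-a),
  \qquad\varrho\downarrow0.
\]
Hence there is cutoff at $L_\varrho/\gamma$, with window
$\sigma\gamma^{-3/2}\sqrt{L_\varrho}$ and profile $\Phi(-a)$.
\end{theorem}

In the next two theorems, $\varrho\in(0,1)$ is fixed and $N\to\infty$. Given
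$x_N\in[-1,1]^N$, set
\[
  \bar h_0:=\frac{\norm{Q_\varrho x_N}^2}{N\varrho^2},\qquad
  \bar h_{t+1}:=V_\varrho(\bar h_t),\qquad
  \bar t_N:=\inf\Bigl\{t\geq0:\bar h_t\leq\frac1{\log N}\Bigr\}.
\]

\begin{theorem}[Subcritical dimension cutoff]\label{thm:dim}
Let $A<A_{\mathrm{lat}}$ and $Y_0=Q_\varrho x_N$. If
$\liminf_N\bar h_0>0$, then $\bar t_N\to\infty$. Whenever
$\bar t_N\to\infty$,
\[
  \Pp(\tau>\bar t_N-1)\to1,\qquad \Pp(\tau>\bar t_N+2)\to0,
\]
so there is cutoff at $\bar t_N$ with a bounded window.
\end{theorem}

Put $M_\varrho:=\max_{\abs u\leq1/\varrho}Q_1(u)^2$ and
$\mathcal O:=\{h\in(0,M_\varrho):V_\varrho(h)>h\}$.

\begin{theorem}[Metastability]\label{thm:meta}
Let $A>A_{\mathrm{ex}}(\varrho)$. Then $\mathcal O$ is a nonempty finite
union of open intervals. Let $(h_-,h_+)$ be any of its components, for
instance the rightmost one, and let $B\subset(h_-,h_+]$ be compact. There is
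$c>0$ such that, for every $N$ and every deterministic $Y_0$ with $H_0\in B$,
\[
  \Pp(\tau>\lfloor e^{cN}\rfloor)\geq1-e^{-cN}.
\]
For fixed $N$, we have $\tau<\infty$ almost surely from every initial state.
\end{theorem}

For $A>1$, the map $V$ has a unique positive fixed point $q_*$, and
$\mu:=V'(q_*)\in(0,1)$. For $q_0\in(0,1]\setminus\{q_*\}$, the limit
$C(q_0):=\lim_t\mu^{-t}(V^t(q_0)-q_*)$ exists and is not zero. These facts
are proved in Section~\ref{sec:meanmap}. Set
\[
  t_N:=\frac{\frac12\log N+\log\abs{C(q_0)}}{\abs{\log\mu}},\qquad
  n_N(c):=\max\{0,\lfloor t_N+c\rfloor\}.
\]

\begin{theorem}[Supercritical cutoff]\label{thm:super}
Let $A>1$, and let $x_N\in[-1,1]^N$ satisfy
$q_N:=\norm{x_N}^2/N\to q_0\in(0,1]\setminus\{q_*\}$. For large $N$, the
kernels $K$ and $P$ have unique nonzero invariant laws $\nu$ and $\pi$. If
$d_N(t)$ denotes either $\tv{K^t(q_N,\cdot)-\nu}$ or
$\tv{P^t(x_N,\cdot)-\pi}$, then
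\[
  \lim_{c\to\infty}\liminf_{N\to\infty}d_N(n_N(-c))=1,\qquad
  \lim_{c\to\infty}\limsup_{N\to\infty}d_N(n_N(c))=0.
\]
\end{theorem}

Finally, let $\bar\sigma$ be the uniform probability on $\mathbb S^{N-1}$,
and put
\begin{equation}\label{eq:m}
  m(z):=\Bigl(\frac N{2A^2}\Bigr)^{z/2}\,
  \frac{\Gamma((N-z)/2)}{\Gamma(N/2)},\qquad\re z<N.
\end{equation}

\begin{theorem}[Stationary singularity]\label{thm:sing}
Fix $N\geq1$ and $A>A_c(N)$. Then $P$ has a unique nonzero invariant law
$\pi$, and $m(\beta)=1$ has a unique solution $\beta\in(0,N)$. There is
$c_{A,N}>0$ such that, for every Borel set $B\subseteq\mathbb S^{N-1}$ with
$\bar\sigma(\partial B)=0$,
\[
  s^{-\beta}\,\pi\bigl(0<\norm x\leq s,\ x/\norm x\in B\bigr)
  \longrightarrow c_{A,N}\,\bar\sigma(B),\qquad s\downarrow0.
\]
In particular, $\pi(0<\norm x\leq s)\sim c_{A,N}s^\beta$.
\end{theorem}

\subsection{Previous work and what is new}

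We know of no earlier proofs of these theorems other than those in
\cite{Av}. There, the proof of Theorem~\ref{thm:mesh} has four parts:
summability of a nonlinear correction to the logarithmic radius, a central
limit theorem for first-passage times with moving levels, a polylogarithmic
bound on the rounding error uniformly in time, and an exponential tail bound
for absorption from the grid scale. The last part requires entrance and
return-time estimates.

We keep the reduction to the radius, the comparison with a product of
independent multipliers, and the affine recursion for the rounding error from
\cite{Av}. Two observations then replace the four parts. First, the
nonlinear correction telescopes when one passes to the reciprocal radius.
Second, \eqref{eq:tv} concerns the chain at one time, so a stationary bound on
the rounding error is enough. No first-passage theorem, maximal inequality,
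or restart at a stopping time is needed.

The devices themselves are classical. Taking reciprocals linearizes the
Beverton--Holt map $r\mapsto r/(1+r)$; see \cite{HS} for its random version.
Alsmeyer \cite{Al} bounds iterated random functions between simpler
recursions. Stationary solutions of affine recursions, or perpetuities, are
treated in \cite{Ve,Br}, and backward iteration in \cite{DF}. The events that
force absorption in our proof are renovating events in the sense of Borovkov
\cite{Bo}.

For the other theorems, we take from \cite{Av} the layer formula for
$V_\varrho$, the Koenigs product, and the monotone coupling of two radii.
The main new step is Proposition~\ref{prop:track}. This single estimate,
uniform in time, replaces the negative-moment, localization, and
concentration estimates of \cite[Appendix~B]{Av}. It uses the single-crossing
argument of Karlin and Novikoff \cite{KN}. Theorem~\ref{thm:sing} is a power
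law of Kesten--Goldie type \cite{Ke,Go}, and our constant has Goldie's form.
In place of renewal theory we locate a pole of a Mellin transform, as de
Calan, Luck, Nieuwenhuizen, and Petritis \cite{CLNP} did for affine
recursions.

We do not reprove the supplementary results of \cite{Av}, such as
localization near $h_+$. The proofs in \cite{Av} have been checked in Lean,
whereas ours have not been formalized.

\subsection{Outline of the proofs}

Section~\ref{sec:setup} contains the scalar reduction, the reciprocal
inequality, and the construction of the invariant law. In
Section~\ref{sec:mesh} we show that $\norm{Y_t}$ equals a random product, up
to a tight factor and a tight multiple of $\varrho$, and deduce
Theorem~\ref{thm:mesh}. Theorem~\ref{thm:dim} follows in
Section~\ref{sec:dim} from a global Lipschitz bound over $O(\log\log N)$
steps. Section~\ref{sec:meta} proves Theorem~\ref{thm:meta} with one monotone
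barrier. Sections~\ref{sec:super} and~\ref{sec:sing} prove
Theorems~\ref{thm:super} and~\ref{thm:sing}.

\section{Gaussian chains and the reciprocal radius}\label{sec:setup}

\subsection{Reduction to the radius}\label{sec:reduction}

Let $(\mathbf G_t)_{t\in\Z}$ be independent standard Gaussian vectors in
$\R^N$, with coordinates $G_{t,i}$. Put
\[
  U_t:=\frac A{\sqrt N}\mathbf G_t,\qquad
  \ell_t:=\norm{U_t},\qquad
  \Pi_t:=\ell_1\cdots\ell_t\quad(t\geq0).
\]
Empty products equal one. For fixed $x$, the vector $\mathsf W_1x$ has the
law of $\norm x\,U_1$. Without changing the law of either chain, we may
therefore assume that
\begin{equation}\label{eq:chains}
  X_{t+1}=\tanh(\norm{X_t}\,U_{t+1}),\qquad
  Y_{t+1}=Q_\varrho\tanh(\norm{Y_t}\,U_{t+1}).
\end{equation}
The moment formula for the chi distribution gives $\Ee\ell_1^{-z}=m(z)$,
with $m$ as in \eqref{eq:m}. Differentiating $\log m$ at zero yields
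\begin{equation}\label{eq:moments}
  \Ee\log\ell_1=-\gamma,\qquad\Var(\log\ell_1)=\sigma^2\in(0,\infty).
\end{equation}

\subsection{The reciprocal inequality}\label{sec:inequality}

\begin{lemma}\label{lem:recip}
For every $u\in\R^N\setminus\{0\}$,
\begin{equation}\label{eq:recip}
  \frac1{\norm u}<\frac1{\norm{\tanh u}}\leq\frac1{\norm u}+1.
\end{equation}
\end{lemma}

\begin{proof}
For $y>0$, the bound $e^{2y}\geq1+2y$ gives
\[
  y>\tanh y=1-\frac2{e^{2y}+1}\geq\frac y{1+y}.
\]
Hence $\norm{\tanh u}<\norm u$, and
$\abs{\tanh u_i}\geq\abs{u_i}/(1+\norm u)$ for each $i$. The latter bounds
give $\norm{\tanh u}\geq\norm u/(1+\norm u)$.
\end{proof}

\subsection{The nonzero invariant law}

The next result is needed only in Sections~\ref{sec:super}
and~\ref{sec:sing}.

\begin{proposition}\label{prop:inv}
Let $A>A_c(N)$. Then $P$ and $K$ have unique nonzero invariant laws $\pi$ and
$\nu$, and $\nu$ is the image of $\pi$ under $x\mapsto\norm x^2/N$. Moreover,
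$K^t(1,\cdot)$ converges weakly to $\nu$, and
$\int\norm x^{-p}\,\pi(\mathrm dx)<\infty$ whenever $0<p<N$ and $m(p)<1$.
\end{proposition}

\begin{proof}
\emph{Step 1: Existence.}
The maps $\phi_t(r):=\norm{\tanh(rU_t)}$ are continuous and increasing, and
they send $[0,\sqrt N]$ into itself. Hence
$\phi_1\circ\cdots\circ\phi_t(\sqrt N)$ decreases to a limit $R$. Iterating
the bound $1/\phi_j(r)\leq1+1/(\ell_jr)$ from \eqref{eq:recip} gives
\[
  \frac1R\leq\sum_{j\geq0}\frac1{\Pi_j}.
\]
Since $\Ee\log\ell_1>0$, the series converges almost surely by the strong
law, and so $R>0$. If $m(p)<1$, the series has a finite $p$th moment, by
Minkowski's inequality for $p\geq1$ and by subadditivity for $p<1$.

By continuity, $R=\phi_1(R')$, where $R'$ is a copy of $R$ independent of
$U_1$. Let $\pi$ be the law of $\tanh(R'U_1)$ and $\nu$ the law of $R^2/N$.
Both are nonzero and invariant by \eqref{eq:chains}. Forward and backward
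compositions of the $\phi_j$ have the same law, so $K^t(1,\cdot)$ converges
weakly to $\nu$.

\emph{Step 2: Uniqueness.}
Each $P(x,\cdot)$ with $x\neq0$ is equivalent to Lebesgue measure on
$(-1,1)^N$. Suppose that $\pi'\neq\pi$ is another nonzero invariant law, and
let $\pi-\pi'=\alpha-\alpha'$ be the Jordan decomposition. The measures
$\alpha$ and $\alpha'$ have equal mass $\tv{\pi-\pi'}$ and do not charge $0$.
Thus $\alpha P$ and $\alpha'P$ have that same mass and are equivalent. It
follows that $\tv{\alpha P-\alpha'P}<\tv{\pi-\pi'}$, which contradicts
invariance. The measures $K(q,\cdot)$, $q>0$, are images of equivalent
measures under one map, so the same argument applies to $K$.
\end{proof}

\section{Absorption cutoff at fixed width}\label{sec:mesh}

Fix $N$, $0<A<A_c(N)$, and $x_0\neq0$. Run the chains \eqref{eq:chains} from
$X_0=x_0$ and $Y_0=Q_\varrho x_0$.

\subsection{A pathwise bound on the rounded radius}

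Put $b:=\sqrt N/2$, so that $\norm{Q_\varrho x-x}\leq b\varrho$ for all $x$.
Define
\[
  D:=\frac1{R_0}+\sum_{j\geq1}\Pi_j,\qquad
  E_t:=b\sum_{k\geq0}\ell_t\ell_{t-1}\cdots\ell_{t-k+1}.
\]
Since $\Ee\log\ell_1<0$, these series converge almost surely by the strong
law. They do not involve $\varrho$. The sequence $(E_t)$ is stationary, $E_t$
is independent of $\ell_{t+1}$, and
\[
  E_t\geq b,\qquad E_{t+1}=\ell_{t+1}E_t+b.
\]

\begin{lemma}\label{lem:sandwich}
Almost surely, for all $t\geq0$ and $\varrho>0$,
\begin{equation}\label{eq:sandwich}
  \frac{\Pi_t}D-\varrho E_t\leq\norm{Y_t}\leq R_0\Pi_t+\varrho E_t.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:recip} to $u=\norm{X_t}U_{t+1}$ and multiply by $\Pi_{t+1}$.
This gives
\[
  0\leq\frac{\Pi_{t+1}}{\norm{X_{t+1}}}-\frac{\Pi_t}{\norm{X_t}}
  \leq\Pi_{t+1}.
\]
Summing over time, we obtain $\Pi_t/D\leq\norm{X_t}\leq R_0\Pi_t$. Since
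$\tanh$ is one-Lipschitz, \eqref{eq:chains} also gives
\[
  \norm{Y_{t+1}-X_{t+1}}\leq\ell_{t+1}\norm{Y_t-X_t}+b\varrho .
\]
Starting from $\norm{Y_0-X_0}\leq b\varrho\leq\varrho E_0$, induction yields
$\norm{Y_t-X_t}\leq\varrho E_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mesh}}

\begin{proof}
Fix $a\in\R$ and write $t=t_\varrho(a)$. All limits are as
$\varrho\downarrow0$.

\emph{Step 1: The central limit theorem.}
By the definition of $t$, we have $t\to\infty$ and
$(L_\varrho-\gamma t)/(\sigma\sqrt t)\to-a$. The central limit theorem and
\eqref{eq:moments} give
\[
  \frac{\log(R_0\Pi_t/\varrho)}{\sigma\sqrt t}
  =\frac{\log\Pi_t+\gamma t}{\sigma\sqrt t}
  +\frac{L_\varrho-\gamma t}{\sigma\sqrt t}
  \Longrightarrow G-a.
\]
Let $\xi_\varrho$ be any positive random variables such that
$(\log\xi_\varrho)$ is tight. No independence is assumed. Then
$\log\xi_\varrho/\sqrt t\to0$ in probability, and Slutsky's lemma gives
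\begin{equation}\label{eq:clt}
  \Pp(R_0\Pi_t/\varrho>\xi_\varrho)\longrightarrow\Phi(-a).
\end{equation}

\emph{Step 2: The lower bound.}
By \eqref{eq:sandwich}, $Y_t\neq0$ whenever $R_0\Pi_t/\varrho>R_0DE_t$. The
laws of $D$ and $E_t$ do not depend on $\varrho$, so \eqref{eq:clt} applies
with $\xi_\varrho=R_0DE_t$. Hence $\liminf\Pp(\tau>t)\geq\Phi(-a)$.

\emph{Step 3: The upper bound.}
Consider the events
\[
  B_s:=\{\ell_{s+1}(1+E_s)\leq\tfrac12\}.
\]
If $B_s$ occurs and $R_0\Pi_s\leq\varrho$, then \eqref{eq:sandwich} gives
$\ell_{s+1}\norm{Y_s}\leq\varrho/2$. Every coordinate of
$\tanh(\norm{Y_s}U_{s+1})$ is then rounded to zero, so $Y_{s+1}=0$.

We have $\Pp(B_0)>0$, because $\ell_1$ is independent of $E_0$ and is
arbitrarily small with positive probability. The events $B_s$ are the shifts
of $B_0$ along the i.i.d.\ sequence $(U_j)_{j\in\Z}$. By Birkhoff's ergodic
theorem, almost surely some $B_s$ with $s\geq0$ occurs. Therefore
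\[
  \delta_h:=\Pp(B_0^c\cap\cdots\cap B_{h-1}^c)\longrightarrow0
  \qquad\text{as }h\to\infty.
\]

Fix $h\geq1$, and let $\varrho$ be so small that $t\geq h$. If $\tau>t$, then
either none of $B_{t-h},\ldots,B_{t-1}$ occurs, or $R_0\Pi_s>\varrho$ for
some $s\in\{t-h,\ldots,t-1\}$. By stationarity,
\[
  \Pp(\tau>t)\leq\delta_h+
  \Pp\Bigl(R_0\Pi_t/\varrho>\min_{t-h\leq s<t}\ell_{s+1}\cdots\ell_t\Bigr).
\]
The minimum is positive and its law does not depend on $\varrho$. Thus
\eqref{eq:clt} gives $\limsup\Pp(\tau>t)\leq\delta_h+\Phi(-a)$. Letting
$h\to\infty$ proves the limit. The cutoff follows from \eqref{eq:tv} and
$\sqrt{L_\varrho}=o(L_\varrho)$.
\end{proof}

\section{Absorption cutoff at fixed precision}\label{sec:dim}

Fix $\varrho\in(0,1)$. In this section, $c$ and $C$ denote positive constants
that depend only on $A$ and $\varrho$.

\subsection{The rounded mean map}

Let $u(h,g):=Q_1(\varrho^{-1}\tanh(\varrho A\sqrt h\,g))^2$. By
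\eqref{eq:chains},
\begin{equation}\label{eq:H}
  H_{t+1}=\frac1N\sum_{i=1}^Nu(H_t,G_{t+1,i}).
\end{equation}
The function $u$ takes integer values in $[0,M_\varrho]$ and is nondecreasing
in $h$. For the finitely many integers $k\geq0$ with $\varrho(k+\frac12)<1$,
which include $k=0$, put
$b_k:=(A\varrho)^{-1}\arctanh(\varrho(k+\frac12))>0$. From
$Q_1(y)^2=\sum_{k\geq0}(2k+1)\one_{\{\abs y>k+1/2\}}$ we obtain
\begin{equation}\label{eq:layer}
  V_\varrho(h)=2\sum_k(2k+1)\,\Phi(-b_k/\sqrt h),\qquad h>0.
\end{equation}
Each term is positive, increasing, and real analytic on $(0,\infty)$. Its
derivative is a multiple of $h^{-3/2}e^{-b_k^2/(2h)}$, which is bounded.
Hence $V_\varrho$ is Lipschitz on $[0,\infty)$, with some constant
$\Lambda\geq2$, and
\begin{equation}\label{eq:small}
  V_\varrho(h)\leq Ce^{-c/h},\qquad h>0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:dim}}

\begin{proof}
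\emph{Step 1: The deterministic time.}
Since $\abs{\tanh y}\leq\abs y$, the definition of $A_{\mathrm{lat}}$ gives
\[
  V_\varrho(h)\leq\Ee[Q_1(A\sqrt h\,G)^2]\leq(A/A_{\mathrm{lat}})^2h.
\]
As $\bar h_0\leq M_\varrho$, it follows that $\bar t_N\leq C\log\log N$ for
large $N$. If $\bar h_0\geq\varepsilon>0$ for large $N$, then
$\bar h_t\geq V_\varrho^t(\varepsilon)>0$ for each fixed $t$, and so
$\bar t_N\to\infty$.

\emph{Step 2: Tracking.}
Let $e_t:=\Ee\abs{H_t-\bar h_t}$. Given $H_t$, the average \eqref{eq:H} has
mean $V_\varrho(H_t)$ and variance at most $M_\varrho^2/N$. Thus $e_0=0$ and
$e_{t+1}\leq\Lambda e_t+M_\varrho N^{-1/2}$. For large $N$, this gives
\[
  e_t\leq M_\varrho\Lambda^tN^{-1/2}\leq(\log N)^CN^{-1/2},
  \qquad t\leq\bar t_N+1.
\]

\emph{Step 3: Survival and absorption.}
Assume $\bar t_N\geq1$. Then $\bar h_{\bar t_N-1}>1/\log N$, and Markov's
inequality gives $\Pp(H_{\bar t_N-1}=0)\leq e_{\bar t_N-1}\log N\to0$.

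By \eqref{eq:small}, $\bar h_{\bar t_N+1}\leq CN^{-c}$. Step~2 and Markov's
inequality therefore show that $H_{\bar t_N+1}\leq(\log N)^{-2}$ with
probability tending to one. Since $NH_{t+1}$ is a nonnegative integer,
$\Pp(H_{t+1}\neq0\mid H_t)\leq NV_\varrho(H_t)$. Using \eqref{eq:small}
again, we conclude that
\[
  \Pp(\tau>\bar t_N+2)\leq o(1)+CNe^{-c(\log N)^2}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Metastability}\label{sec:meta}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
\emph{Step 1: The components.}
Since $A>A_{\mathrm{ex}}(\varrho)$, there is $h=\alpha^2/A^2$ with
$h<V_\varrho(h)\leq M_\varrho$. Hence $\mathcal O$ is nonempty. By
\eqref{eq:layer} and \eqref{eq:small}, the function $V_\varrho(h)-h$ is
analytic on $(0,\infty)$ and negative for small $h$ and for $h>M_\varrho$. It
thus has finitely many positive zeros.

\emph{Step 2: A barrier.}
Choose $h_*\in(h_-,h_+)$ with $h_*\leq\min B$, and put
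$c:=(V_\varrho(h_*)-h_*)^2/M_\varrho^2>0$. The event
\[
  \Omega_t:=\Bigl\{\frac1N\sum_{i=1}^Nu(h_*,G_{t,i})\geq h_*\Bigr\}
\]
concerns an average of $N$ independent variables in $[0,M_\varrho]$ with mean
$V_\varrho(h_*)>h_*$. Hoeffding's inequality gives
$\Pp(\Omega_t^c)\leq e^{-2cN}$. By \eqref{eq:H} and monotonicity, on
$\Omega_1\cap\cdots\cap\Omega_n$ we have $H_t\geq h_*>0$ for all $t\leq n$.
Hence $\Pp(\tau\leq n)\leq ne^{-2cN}$. Take $n=\lfloor e^{cN}\rfloor$.

\emph{Step 3: Eventual absorption.}
For $t\geq1$, we have $\norm{Y_t}\leq\varrho\sqrt{NM_\varrho}$. Thus
$Y_{t+1}=0$ whenever $\ell_{t+1}\leq(4NM_\varrho)^{-1/2}$. These events are
independent and have the same positive probability, so one of them occurs
almost surely.
\end{proof}

\section{Supercritical cutoff at large width}\label{sec:super}

Fix $A>1$, $q_0\in(0,1]\setminus\{q_*\}$, and
$0<\varepsilon<\min\{q_0,q_*\}$. Constants in this section depend only on
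these parameters. For large $N$ we have $m(2)=A^{-2}N/(N-2)<1$. Jensen's
inequality then gives $\Ee\log\ell_1>0$, so Proposition~\ref{prop:inv}
provides $\nu$ and $\pi$.

Put $w(y):=\tanh^2\sqrt y$. By \eqref{eq:chains},
\[
  Z_{t+1}=F(Z_t,\mathbf G_{t+1}),\qquad
  F(z,g):=\frac1N\sum_{i=1}^Nw(A^2zg_i^2).
\]

\subsection{The deterministic orbit}\label{sec:meanmap}

With $x=\sqrt y$, we have $w'(y)=x^{-1}\tanh x\,\operatorname{sech}^2x$. This
is positive and strictly decreasing, and $w'(0)=1$. The function $w''$ is
bounded, since $w$ is smooth at $0$ and $w''$ vanishes at infinity. Hence
$V(q)=\Ee w(A^2qG^2)$ is $C^2$ on $[0,1]$, and $V'$ is positive and strictly
decreasing. The chord slope
\[
  v(z,q):=\frac{V(z)-V(q)}{z-q},\qquad v(q,q):=V'(q),
\]
is the average of $V'$ between $z$ and $q$. It is therefore symmetric,
positive, Lipschitz, and strictly decreasing in each variable on $[0,1]^2$.

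The ratio $V(q)/q=v(0,q)$ decreases from $A^2>1$ to $V(1)<1$. So there is a
unique positive fixed point $q_*$, and $0<\mu=v(q_*,q_*)<v(0,q_*)=1$.
Moreover, $V$ maps $[\varepsilon,1]$ into itself. For $q$ in this interval,
\[
  V^t(q)-q_*=(q-q_*)\,\mu^t\prod_{j<t}\frac{v(V^j(q),q_*)}\mu .
\]
Since $v(V^j(q),q_*)\leq v(\varepsilon,q_*)<1$, the orbit converges to $q_*$
geometrically, uniformly in $q$. The logarithm of the $j$th factor is
$O(\abs{V^j(q)-q_*})$. Thus the product converges, and its partial products
are bounded above and away from zero uniformly in $t$ and $q$. In particular,
$C(q_0)$ exists and is not zero. As $\mu^{t_N}\abs{C(q_0)}=N^{-1/2}$, for all
large $N$ and all $t\geq0$ we have
\begin{equation}\label{eq:bias}
  C^{-1}\mu^{t-t_N}\leq\sqrt N\,\abs{V^t(q_N)-q_*}\leq C\mu^{t-t_N}.
\end{equation}

\subsection{Tracking uniformly in time}

For $z,q\in(0,1]$, define
\[
  \Delta(z,q):=\frac zq+\frac qz-2=\frac{(z-q)^2}{zq}\geq(z-q)^2 .
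\]
Its expectation after one step involves only $\Ee F=V$ and the following
reciprocal moment.

\begin{lemma}\label{lem:harmonic}
For $N\geq3$ and $z\in(0,1]$, we have
$\Ee[V(z)/F(z,\mathbf G_1)]\leq N/(N-2)$.
\end{lemma}

\begin{proof}
Put $f(y):=w(A^2zy)/V(z)$. This function is increasing and strictly concave,
with $f(0)=0$ and $\Ee f(G^2)=1=\Ee G^2$. The decreasing ratio $f(y)/y$ must
therefore equal $1$ at some $y_0>0$, and $f(y)$ always lies between $y$ and
$y_0$. For differentiable convex $\varphi$, it follows that
\[
  \varphi(y)-\varphi(f(y))\geq\varphi'(f(y))\,(y-f(y))
  \geq\varphi'(y_0)\,(y-f(y)).
\]
Take $\varphi(y)=e^{-\lambda y}$ with $\lambda>0$, set $y=G^2$, and average.
We obtain
$\Ee e^{-\lambda f(G^2)}\leq\Ee e^{-\lambda G^2}=(1+2\lambda)^{-1/2}$. Hence
\[
  \Ee\frac N{\sum_if(G_{1,i}^2)}
  =N\int_0^\infty\bigl(\Ee e^{-\lambda f(G^2)}\bigr)^N\,\mathrm d\lambda
  \leq N\int_0^\infty(1+2\lambda)^{-N/2}\,\mathrm d\lambda
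  =\frac N{N-2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:track}
For all large $N$ and all $Z_0=q\in[\varepsilon,1]$,
\[
  \sup_{t\geq0}\Ee\bigl[(Z_t-V^t(q))^2\bigr]\leq\frac CN,\qquad
  \int(z-q_*)^2\,\nu(\mathrm dz)\leq\frac CN.
\]
\end{proposition}

\begin{proof}
For $z\in(0,1]$ and $q\in[\varepsilon,1]$,
\[
  \Delta(V(z),V(q))
  =\frac{v(z,q)}{v(z,0)}\cdot\frac{v(z,q)}{v(0,q)}\cdot\Delta(z,q).
\]
Both fractions are continuous on the compact set
$[0,1]\times[\varepsilon,1]$. The first is less than one there, and the
second is at most one. Their product is thus bounded by some $\kappa<1$.
Lemma~\ref{lem:harmonic} now gives
\[
  \Ee\Delta(F(z,\mathbf G_1),V(q))
  \leq\frac{V(z)}{V(q)}+\frac N{N-2}\,\frac{V(q)}{V(z)}-2
  \leq\frac{N\kappa}{N-2}\,\Delta(z,q)+\frac4{N-2}.
\]
For large $N$, the coefficient $N\kappa/(N-2)$ is at most $(1+\kappa)/2$.
Since $\Delta(Z_0,q)=0$, iteration yields $\Ee\Delta(Z_t,V^t(q))\leq C/N$ for
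all $t$. This proves the first bound. For the second, take $q=1$ and let
$t\to\infty$. Then $V^t(1)\to q_*$, and $Z_t$ converges in law to $\nu$ by
Proposition~\ref{prop:inv}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:super}}

\begin{proof}
Total variation decreases under the map $x\mapsto\norm x^2/N$. It therefore
suffices to prove the lower bound for $K$ and the upper bound for $P$. Let
$Z_0=q_N$, and take $N$ large. The constants below do not depend on $c$.

\emph{Step 1: The lower bound.}
Put $t=n_N(-c)$ and $d:=\abs{V^t(q_N)-q_*}$. By \eqref{eq:bias},
$Nd^2\geq\mu^{-2c}/C$. Let $I$ be the open interval of radius $d/2$ about
$V^t(q_N)$. Proposition~\ref{prop:track} and Chebyshev's inequality bound
both $\Pp(Z_t\notin I)$ and $\nu(I)$ by $C/(Nd^2)$. Hence
\[
  \tv{K^t(q_N,\cdot)-\nu}\geq1-C\mu^{2c}.
\]

\emph{Step 2: Contraction after the cutoff time.}
Let $\widetilde Z$ be driven by the same vectors $\mathbf G_t$ as $Z$, from
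an independent initial value of law $\nu$. Put $t_0:=n_N(0)$. By
\eqref{eq:bias} and Proposition~\ref{prop:track},
\begin{equation}\label{eq:near}
  \Ee\bigl[(Z_t-q_*)^2+(\widetilde Z_t-q_*)^2\bigr]\leq\frac CN,
  \qquad t\geq t_0.
\end{equation}
In particular, $e_t:=\Ee\abs{Z_t-\widetilde Z_t}$ satisfies
$e_{t_0}\leq CN^{-1/2}$. Since $F(\cdot,g)$ is nondecreasing, the difference
of the two chains keeps its sign. Taylor's formula at $q_*$ and
\eqref{eq:near} then give
\[
  e_{t+1}=\Ee\abs{V(Z_t)-V(\widetilde Z_t)}\leq\mu e_t+\frac CN,
  \qquad t\geq t_0.
\]
Thus $e_{t_0+k}\leq C\mu^kN^{-1/2}+C/N$ for every $k\geq0$.

\emph{Step 3: The upper bound.}
Let $J_z$ be the law of $\tanh(A\sqrt z\,\mathbf G_1)$. Then
$P^{t+1}(x_N,\cdot)=\Ee J_{Z_t}$ and $\pi=\Ee J_{\widetilde Z_t}$. Pinsker's
inequality bounds the squared total variation distance by half the relative
entropy. Applied to $\mathcal N(0,zI_N)$ and $\mathcal N(0,z'I_N)$, it gives
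\[
  \tv{J_z-J_{z'}}^2\leq\frac N4\Bigl(\frac z{z'}-1+\log\frac{z'}z\Bigr)
  \leq\frac N4\Delta(z,z').
\]
Hence $\tv{J_z-J_{z'}}\leq\sqrt N\abs{z-z'}/q_*$ when $z,z'\geq q_*/2$. For
$t\geq t_0$, \eqref{eq:near} shows that
$\min\{Z_t,\widetilde Z_t\}<q_*/2$ has probability at most $C/N$. Therefore
\[
  \tv{P^{t_0+k+1}(x_N,\cdot)-\pi}
  \leq\frac{\sqrt N}{q_*}\,e_{t_0+k}+\frac CN
  \leq C\mu^k+CN^{-1/2}.
\]
For $c\geq2$, take $k=n_N(c)-t_0-1\geq c-2$. Let $N\to\infty$ and then
$c\to\infty$.
\end{proof}

\section{The invariant law near the origin}\label{sec:sing}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Proposition~\ref{prop:inv} gives the law $\pi$. The function
$\log m(p)=\log\Ee\ell_1^{-p}$ is strictly convex on $[0,N)$. It vanishes at
$0$, has slope $\gamma<0$ there, and tends to infinity at $N$. Hence $\beta$
exists and is unique, $m<1$ on $(0,\beta)$, and $m'(\beta)>0$.

Let $R$ be independent of $U_1$ and distributed as the norm under $\pi$. Put
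\[
  S:=R\ell_1,\qquad\Theta:=U_1/\ell_1,\qquad X:=\tanh(S\Theta).
\]
Then $X$ has law $\pi$, and $\Theta$ has law $\bar\sigma$ and is independent
of $S$. By \eqref{eq:recip},
\begin{equation}\label{eq:SX}
  S^{-1}<\norm X^{-1}\leq S^{-1}+1.
\end{equation}

\emph{Step 1: The Mellin transform of $S$.}
Define $g(z):=\Ee[\norm X^{-z}-S^{-z}]$. Integrating $zy^{z-1}$ over the
interval in \eqref{eq:SX}, which has length at most one, gives
\[
  \bigl|\norm X^{-z}-S^{-z}\bigr|
  \leq\abs z\bigl(\norm X^{1-\re z}+S^{1-\re z}\bigr).
\]
We have $\norm X\leq S\leq\sqrt N\ell_1$, and $\Ee\norm X^{-p}<\infty$ for
$p<\beta$ by Proposition~\ref{prop:inv}. The right side is therefore
integrable for $0<\re z<\beta+1$. Thus $g$ is holomorphic in this strip, and
$g(z)=O(\abs z)$ on closed substrips. Also $g(\beta)>0$ by \eqref{eq:SX}.

For $0<\re z<\beta$, independence and stationarity give
$\Ee S^{-z}=m(z)\,\Ee\norm X^{-z}=m(z)(\Ee S^{-z}+g(z))$. Since
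$\abs{m(z)}<1$ there, Fubini's theorem yields
\[
  \int_0^\infty\Pp(S\leq s)\,s^{-z-1}\,\mathrm ds
  =\frac{\Ee S^{-z}}z=\frac{m(z)g(z)}{z(1-m(z))}=:\Psi(z).
\]

\emph{Step 2: The pole at $\beta$.}
By \eqref{eq:m} and Stirling's formula, $m(z)$ decays exponentially as
$\abs{\im z}\to\infty$, uniformly for $\re z$ in compact subsets of
$(-\infty,N)$. So $1-m$ has finitely many zeros in each such strip. Since
$\log\ell_1$ has a density, $\abs{m(\beta+iy)}<1$ for $y\neq0$. We may thus
choose $0<\eta<\min\{1,\beta,N-\beta\}$ so that the simple zero $\beta$ is
the only zero of $1-m$ with $\abs{\re z-\beta}\leq\eta$.

The function $\Psi$ decays exponentially in this strip, and
$s\mapsto\Pp(S\leq s)$ is continuous. Fourier inversion in $\log s$, followed
by a shift of the contour to $\re z=\beta+\eta$, gives
\begin{equation}\label{eq:tail}
  \Pp(S\leq s)
  =\frac1{2\pi i}\int_{\re z=\beta-\eta}s^z\Psi(z)\,\mathrm dz
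  =c_{A,N}s^\beta+O(s^{\beta+\eta}),
  \qquad c_{A,N}:=\frac{g(\beta)}{\beta m'(\beta)}>0.
\end{equation}

\emph{Step 3: Radius and direction of $X$.}
For $0<s<1$, \eqref{eq:SX} gives
\[
  \{S\leq s\}\subseteq\{\norm X\leq s\}\subseteq\{S\leq s/(1-s)\}.
\]
By \eqref{eq:tail}, the first two events differ by a set of probability
$o(s^\beta)$. Moreover, $\tanh(r\theta)/r\to\theta$ as $r\downarrow0$,
uniformly in $\theta\in\mathbb S^{N-1}$. Hence $X/\norm X-\Theta\to0$
uniformly on $\{S\leq s\}$ as $s\downarrow0$. Since $\Theta$ is independent
of $S$, the conditional law of $X/\norm X$ given $S\leq s$ converges weakly
to $\bar\sigma$. If $\bar\sigma(\partial B)=0$, the portmanteau theorem gives
\[
  \Pp\bigl(\norm X\leq s,\ X/\norm X\in B\bigr)
  =\Pp(S\leq s)\bigl(\bar\sigma(B)+o(1)\bigr)+o(s^\beta).
\]
Together with \eqref{eq:tail}, this proves the theorem.
\end{proof}

\end{document}
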